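# Transverse homoclinic orbits along the Lyapunov family of $L_3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the restricted planar circular three-body problem with small mass ratio $\mu$, Baldomá, Giralt and Guardia found transverse homoclinic orbits to the Lyapunov orbits of $L_3$ in an exponentially short interval of energies. We obtain them on an interval $(0,E_0]$ independent of $\mu$, outside a discrete set. Outside a bounded number of exponentially short intervals, there are exactly two one-round homoclinic orbits on each side, and both are transverse. We also construct symbolic dynamics on the energy level of $L_3$, and $2k$-round homoclinic orbits to $L_3$ for every $k$.

## 1. Introduction

The problem has Hamiltonian
$$h=\tfrac12|p|^2-(q_1p_2-q_2p_1)-\frac{1-\mu}{|q-(\mu,0)|}-\frac{\mu}{|q-(\mu-1,0)|}.$$
The Lagrange point $L_3$ is a saddle-centre. For small $\mu$, its stable and unstable manifolds follow a figure eight with two loops, labelled $+$ and $-$. A homoclinic orbit is *$k$-round* if it travels along $k$ loops.

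Write $E=h-h(L_3)$, and let $\mathcal P_E$ be the Lyapunov periodic orbit of energy $E>0$. Put
$$\varepsilon=\sqrt\mu,\qquad \sigma=\mu^{1/3}e^{-A/\varepsilon},\qquad A=\int_0^{\frac{\sqrt2-1}2}\frac2{1-x}\sqrt{\frac{x}{3(x+1)(1-4x-4x^2)}}\,dx\approx0.1777 .$$

### Previous results

By [1, 2, 4], the manifolds of $L_3$ split by a distance of order $\sigma$. From this, Baldomá, Giralt and Guardia [3] proved the following.

* There is $E_{\min}$ of order $\sigma^2$ such that, for fixed $R>1$ and small $\mu$, $\mathcal P_E$ has at least two transverse homoclinic orbits when $E_{\min}<E\le RE_{\min}$. At $E_{\min}$ there is a generic tangency, which yields Newhouse domains.
* $L_3$ has a 2-round homoclinic orbit for a sequence $\mu_n=\sqrt{8/21}\,\frac{A}{\pi n}(1+O(1/\log n))$.

I know of no later improvement. The introduction of [2] singles out transversality along the Lyapunov family as a much harder problem, and as a step towards Arnold diffusion at the 1:1 resonance.

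Multi-round homoclinic orbits to $L_3$ were found numerically in [7], and general results under genericity assumptions are in [14]. For a class of generic $0^2i\omega$ resonances, which does not include $L_3$, [11] gives homoclinic orbits to small Lyapunov orbits, without transversality. The near-collision chaos of [9] and the results on $L_1,L_2$ in [13] concern other parts of phase space.

### New results

**Theorem 1.** There are positive constants $\mu_0,E_0,c,C,N$ such that, for every $\mu\in(0,\mu_0)$, the orbit $\mathcal P_E$ exists and is hyperbolic for $0<E\le E_0$, and the following hold.

**(a)** For all $E\in[C\sigma^2,E_0]$ outside at most $N$ intervals, $\mathcal P_E$ has exactly two one-round homoclinic orbits along each loop, and they are transverse. The excluded intervals have length at most $e^{-c/\sqrt\mu}$ and lie in $[c\mu^{2/3},C\mu^{2/3}]$.

**(b)** Let $X_\mu$ be the set of $E\in(0,E_0]$ for which $\mathcal P_E$ has no transverse homoclinic orbit. Then $X_\mu\cap[C\mu\sigma^2,E_0]$ has at most $N$ points, all in $[c\mu^{2/3},C\mu^{2/3}]$.

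**(c)** $X_\mu$ can accumulate only at $0$.

**Theorem 2.** There are $c,C>0$ such that the following hold for all small $\mu$.

**(a)** On every level $|E|\le c\sigma^2$, the return map around the figure eight has a compact invariant set conjugate to a full shift on at least $c/\mu$ symbols.

**(b)** For every $k\ge1$, the interval $[\mu,\mu+C\mu^{3/2}]$ contains at least $(c/\sqrt\mu)^k$ mass ratios for which $L_3$ has a symmetric $2k$-round homoclinic orbit.

Together with the Smale–Birkhoff theorem, these give chaotic coorbital motion on every level $E\in[-c\sigma^2,E_0]$, with at most $N$ exceptions. For each fixed $E\in(0,E_0]$, the conclusion of Theorem 1(a) holds for all small $\mu$. I do not prove that $X_\mu$ is empty, and the constants are not explicit.

The proof treats three ranges of energy.

* For $E\lesssim\mu^{2/3}$, we bound the Fourier coefficients of the splitting for *complex* energies. Jensen's formula then extends the known lower bound at $E=0$ (§5).
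* For $E\gg\mu^{2/3}$, we compute the splitting near a complex collision with the planet, where it is not small. The argument principle then counts the real homoclinic orbits (§6).
* For $|E|\lesssim\sigma^2$, we use an almost explicit return map (§§7–8).

Throughout, $c$ and $C$ denote positive constants independent of $\mu$ and $E$, and $f\asymp g$ means $cg\le f\le Cg$. A *unit* is a holomorphic function of modulus $\asymp1$.

## 2. Setting and quoted results

From Delaunay variables $(l,g,L,G)$ in the rotating frame, define
$$\lambda=l+g,\qquad \eta=\sqrt{L-G}\,e^{-ig},\qquad \xi=\sqrt{L-G}\,e^{ig}.$$
The functions $q_\pm=q_1\pm iq_2$ are holomorphic for bounded $\lambda$ and small $(L-1,\eta,\xi)$. One has
$$q_+=L^2e^{i\lambda}\Big(1+\frac{\eta e^{i\lambda}-3\xi e^{-i\lambda}}{\sqrt{2L}}+O(|\eta|^2+|\xi|^2)\Big),\tag{1}$$
and $q_-$ is obtained by $\lambda\to-\lambda$, $\eta\leftrightarrow\xi$. Then
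$$h=-\frac1{2L^2}-L+\eta\xi+\mu U,\qquad U=U_{\rm reg}-\big((q_++1-\mu)(q_-+1-\mu)\big)^{-1/2},$$
where $U_{\rm reg}$ is holomorphic on the same domain and for small $\mu$.

Put $L=1+\varepsilon\Lambda$ and rescale time by $\varepsilon$. The equations become
$$\lambda'=\frac{L^{-3}-1}{\varepsilon}+\varepsilon U_L,\quad \Lambda'=-U_\lambda,\quad \eta'=\frac i\varepsilon\eta+i\varepsilon U_\xi,\quad \xi'=-\frac i\varepsilon\xi-i\varepsilon U_\eta.\tag{2}$$
They are reversible under $\mathcal R(\lambda,\Lambda,\eta,\xi)=(-\lambda,\Lambda,\xi,\eta)$. Let $\varphi^t$ be the flow. The only large terms in (2) generate isometries. Hence, for bounded real $t$ and away from collisions, $D\varphi^t$ and its inverse are bounded uniformly in $\varepsilon$, also at complex points.

At $(L,\eta,\xi,\mu)=(1,0,0,0)$ we have
$$U=V(\lambda)=1-\cos\lambda-\frac1{2\cos(\lambda/2)},\qquad U_L=\frac1{2\cos(\lambda/2)}+\text{an entire function}.\tag{3}$$
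The pendulum $-\frac32\Lambda^2+V(\lambda)$ has a saddle at $0$ with exponent $\nu_0=\sqrt{21/8}$. Let $\gamma(u)=(\lambda_0(u),\Lambda_0(u))$ be its $+$ loop, with $\gamma(0)=(\arccos(\frac12-\sqrt2),0)$.

**Fact A** ([1, Theorem 2.2 and Corollary 2.4]). The function $\gamma$ is holomorphic, with $\cos(\lambda_0/2)\ne0$, near every point of $|\operatorname{Im}u|\le A$ except $\pm iA$. At these two points, $\lambda_0\to\pi$.

The energy relation $\lambda_0'^2=6(V+\frac12)$ then gives convergent Puiseux expansions at $\pm iA$:
$$\pi-\lambda_0(u)=3\cdot2^{-1/3}(A\pm iu)^{2/3}\big(1+O(|A\pm iu|^{2/3})\big).\tag{4}$$
It also shows that $\lambda_0(it)\in[\lambda_0(0),\pi)$ for $|t|<A$. On this interval $V'\neq0$.

**Fact B** ([2, Theorem 2.2] and [4, Theorem 1.2]). Fix $\lambda_*\in(0,\lambda_0(0))$. The first intersections of $W^u_+(L_3)$ and $W^s_+(L_3)$ with $\{\lambda=\lambda_*,\Lambda>0\}$ differ by
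$$|\Delta\eta|=|\Delta\xi|=2^{1/6}\sigma\big(|\Theta|+O(1/|\log\mu|)\big),\qquad\Delta\Lambda=O(\sigma),$$
and $\Theta\ne0$.

The proof that $\Theta\neq0$ is computer assisted. Section 6 does not use Fact B.

## 3. The splitting function

We need Moser's normal form [15] on a domain independent of $\mu$. The version used in [3], taken from [11], covers $|\eta|\le c\mu^{1/4}$.

**Lemma 3.** On a fixed polydisc there is a real-analytic chart $\Phi(v,w,a,b)$, with $\Phi(0)=L_3$ and $D\Phi^{\pm1}$ bounded, in which (2) reads
$$v'=\nu v,\qquad w'=-\nu w,\qquad a'=i\omega a,\qquad b'=-i\omega b.$$
Here $\nu$ and $\omega$ are functions of $J=vw$ and $I=ab$, and real points have $b=\bar a$. Moreover:

1. $\Phi=(\Psi(v,w,I),a,b)+O(\varepsilon)$, $\nu=\nu^0(J,I)+O(\varepsilon)$ and $\omega=\varepsilon^{-1}+O(\varepsilon)$. The functions $\Psi,\nu^0$ are independent of $\varepsilon$, and at $I=0$ they normalize the pendulum.
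2. $\mathcal R(v,w,a,b)=(-w,-v,b,a)$.
3. $h-h(L_3)=I+\mu\mathcal H(J,I)$, with $\mathcal H$ bounded and $\operatorname{Re}\partial_J\mathcal H\ge c$.

*Proof.* Put $\lambda=r_0(x_1+x_2)$, $\Lambda=\frac{\nu_0}3r_0(x_2-x_1)$ and $(\eta,\xi)=r_0^2(x_3,x_4)$. Then $x_j'=\alpha_j^0x_j+f_j(x)$ with $\alpha^0=(\nu_0,-\nu_0,i/\varepsilon,-i/\varepsilon)$. On the polydisc of radius 4,
$$f_{1,2}=O(r_0+\varepsilon/r_0),\qquad f_{3,4}=O(\varepsilon/r_0^2).$$
Fix $r_0$ small, and then take $\varepsilon$ small.

We work in the Banach algebra of power series with absolutely summable coefficients. Give $x^n$ the weight $(n_1-n_2,n_3-n_4)$. For a vector $g$ of series, let $g_j^{[k]}$ be the part of $g_j$ whose weight is that of $x_j$ plus $k\in\mathbb Z^2$.

We seek a conjugacy $x+\phi(x)$ with $\phi_j^{[0]}=0$. With $g=f(x+\phi)$ and $\alpha=(\nu,-\nu,i\omega,-i\omega)$, the equations are
$$(\alpha_j-\alpha_j^0)x_j=g_j^{[0]},\qquad \phi_j^{[k]}=\frac{g_j^{[k]}}{k_1\nu+ik_2\omega+\alpha_j-\alpha_j^0}\quad(k\ne0).$$
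Restrict to real maps commuting with $\mathcal R$. The resonant equations for $j=2,4$ then follow from those for $j=1,3$.

For $(\phi,\nu-\nu_0,\omega-\varepsilon^{-1})$ in a small ball, the inverse divisors have norm at most $C/(|k_1|+|k_2|/\varepsilon)$ and are uniformly Lipschitz. Since $f$ is small, the equations define a contraction, which preserves reality and the symmetry.

This contraction is $O(\varepsilon)$-close to the one obtained by setting $\varepsilon=0$ in $f$ and deleting the terms with $k_2\ne0$. This proves 1 and 2, with $(v,w,a,b)=(x_1,x_2,r_0^2x_3,r_0^2x_4)$.

Being a first integral, $h$ has weight zero. Since $\phi_{3,4}=O(\varepsilon)$ and $\phi_{3,4}^{[0]}=0$, the weight-zero part of $\eta\xi$ is $I+O(\mu)$. So $\mathcal H$ is bounded. On $a=b=0$ we have $\phi_{3,4}=O(\varepsilon^2)$, whence
$$\mathcal H(J,0)=\tfrac74r_0^2J+O(J^2)+O(\varepsilon).$$
Shrinking the polydisc gives 3. ∎

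Fix a small $v_1>0$, and define $T$ by $\gamma(-T)=\Psi(v_1,0,0)$. The symmetry $\Lambda\to-\Lambda$ of the pendulum and uniqueness of the fixed point give $\gamma(T)=\Psi(0,v_1,0)$.

Define $I_E=E(1+O(\mu))$ by $I_E+\mu\mathcal H(0,I_E)=E$. For $E>0$ put $\rho=\sqrt{I_E}$. Then $\mathcal P_E=\{v=w=0,\ |a|=\rho\}$, and this orbit is hyperbolic.

On the level $E$, the quantity $\mu J$ equals $I_E-I$ times a positive unit. Thus $a$ is a coordinate on the sections
$$\Sigma^u_\pm=\{v=\pm v_1\},\qquad\Sigma^s_\pm=\{w=\pm v_1\}.$$
The local invariant manifolds of $\mathcal P_E$ meet these sections in the circles $C^{u}_\pm$, $C^s_\pm$ given by $|a|=\rho$. The passage near $L_3$ is
$$\mathsf L(a)=ae^{i\psi},\qquad\psi=\frac\omega\nu\log\frac{v_1^2}{|J|}.\tag{5}$$
It takes $\Sigma^s_\pm$ to $\Sigma^u_\pm$ where $I<I_E$, and to $\Sigma^u_\mp$ where $I>I_E$. Let $\mathsf T_\pm:\Sigma^u_\pm\to\Sigma^s_\pm$ be the passages along the loops.

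Write $(\hat v,\hat w,\hat a,\hat b)=\Phi^{-1}\varphi^{2T}\Phi(v,w,a,b)$. On a fixed complex neighbourhood of $(v_1,0,0,0)$, first-order averaging gives
$$(\hat v,\hat w)=G_0(v,w,ab)+O(\varepsilon),\qquad(\hat a,\hat b)=(e^{2iT/\varepsilon}a,e^{-2iT/\varepsilon}b)+O(\varepsilon).\tag{6}$$
Indeed, $(\eta,\xi)$ rotates uniformly up to $O(\varepsilon)$, and the averaged slow equations depend on it only through $\eta\xi$.

Evaluating at $(v_1,0,a,b)$, define
$$M(a,b)=\hat a\hat b-ab,\qquad m_\rho(\tau)=M(\rho e^{i\tau},\rho e^{-i\tau}).$$
By conservation of energy, $M$ is $\mu\hat v$ times a unit. So the zeros of $m_\rho$ on $\mathbb R/2\pi\mathbb Z$ are the one-round homoclinic orbits along the $+$ loop, and the simple zeros are the transverse ones. The $-$ loop is handled by $\mathcal R$.

**Lemma 4.** One has $|\hat a(v_1,0,0,0)|\asymp\sigma$. Hence $M(0)\asymp\sigma^2$ and $|\partial_aM(0)|\asymp\sigma$.

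*Proof.* Along the loop, $W^{u}_+(L_3)$ and $W^s_+(L_3)$ have $\eta,\xi=O(\varepsilon)$. Within distance $\varepsilon$ of them, the field (2) is bounded and uniformly transverse to $\{\lambda=\lambda_*\}$ and $\{w=v_1\}$. The transition between these hypersurfaces is therefore uniformly bi-Lipschitz.

By Fact B, $W^u_+(L_3)$ reaches $w=v_1$ with $|v|+|a|\asymp\sigma$. Its energy is zero, so $\mu|v|\asymp|a|^2$, and hence $|a|\asymp\sigma$. The claims on $M$ follow from (6). ∎

**Lemma 5.** There are $K_0,\rho_0>0$ such that, for $K_0\sigma\le\rho\le\rho_0$, either $m_\rho\equiv0$ or $m_\rho$ changes sign.

*Proof.* We have $\mathsf T_+(a)=\hat ae^{i\omega t}$ with $t=\nu^{-1}\log(\hat w/v_1)$. By (6) and Cauchy's estimate, the $\tau$-derivatives of $\hat v$, $\hat w$ and $\hat a\hat b$ along $C^u_+$ are $O(\varepsilon\rho)$. Hence
$$\partial_\tau\arg\mathsf T_+(\rho e^{i\tau})=1+O(\varepsilon+\rho+\sigma/\rho)>0,$$
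and $\mathsf T_+C^u_+$ is a radial graph over $C^s_+$.

Both curves have the same action $\oint p\,dq$ as $\mathcal P_E$. The symplectic form is an area form on the section, so the signed area between the curves vanishes. ∎

The next lemma is Conley's argument [10].

**Lemma 6.** If an arc of $W^u(\mathcal P_E)\cap\Sigma^s_\pm$ has points on both sides of $C^s_\pm$, then $E\notin X_\mu$.

*Proof.* By analyticity, the arc crosses the circle at an isolated point. Follow that orbit back to one of the circles $C^u$. There, an arc of $W^s$ crosses $C^u$.

Choose the side of $C^s_\pm$ that $\mathsf L$ sends to this section, and let $x=\big||a|-\rho\big|$ on that side. The half-arcs of $W^u$ and $W^s$ on that side are graphs $\arg a=\theta_1(x)$ and $\arg a=\theta_2(x)$. They have Puiseux expansions, so $x\theta_j'(x)\to0$ as $x\to0$.

By (5), $x\psi'(x)$ has a nonzero limit. Thus $\theta_1+\psi-\theta_2$ is unbounded and has nonzero derivative near $0$. Each point where it lies in $2\pi\mathbb Z$ gives a transverse homoclinic orbit. ∎

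## 4. Complex continuation

We continue the manifolds towards the singularities of $\gamma$ and derive a linear equation for their difference. This general scheme goes back to Lazutkin [12]; see also [6].

Parametrize the centre-unstable and centre-stable manifolds by
$$Z^u(u,a,b)=\Phi(v_1e^{\nu(u+T)},0,a,b),\qquad Z^s(u,a,b)=\Phi(0,v_1e^{-\nu(u-T)},a,b),$$
and extend them by the flow. In these parameters, the vector field is
$$\mathcal L=\partial_u+i\omega(0,ab)(a\partial_a-b\partial_b).$$
For a small $c_0>0$, let
$$\mathcal D=\{-T\le\operatorname{Re}u<0,\ |\operatorname{Im}u|<A+c_0\}\cup\{|\operatorname{Re}u|+|\operatorname{Im}u|<A\}.$$
By Fact A and (4), $\gamma$ is holomorphic on $\mathcal D$ and on $-\mathcal D$. Put
$$s=\min_\pm|u\mp iA|,\qquad r=\max(|a|,|b|),\qquad\varpi=\frac\varepsilon s+\frac{r^2}{s^{4/3}}.$$

**Lemma 7.** For some $c_1>0$, the map $Z^u$ is holomorphic on $\{u\in\mathcal D,\ \varpi<c_1\}$, and
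$$s^{-2/3}|\lambda-\lambda_0(u)|+s^{1/3}|\Lambda-\Lambda_0(u)|\le C\varpi,\qquad|\eta-a|+|\xi-b|\le C\varepsilon s^{-1/3}.$$
The same holds for $Z^s$ on $-\mathcal D$.

*Proof.* Follow the orbit along the horizontal segment from $\operatorname{Re}t=-T$ to $t=u$. Write $s_t=s(t)$. Then $s_{t'}\le Cs_t$ when $t'$ comes after $t$, and
$$\int s_t^{-\alpha}\,dt\le Cs^{1-\alpha}\quad(\alpha>1),\qquad\int s_t^{-1/3}\,dt\le C.$$

By (1) and (4), $U$ is holomorphic and $O(s_t^{-2/3})$ on a polydisc of radius $cs_t^{2/3}$ about $(\lambda,L,\eta,\xi,\mu)=(\lambda_0(t),1,0,0,0)$. On half this polydisc, its derivatives of order $j$ are $O(s_t^{-2(j+1)/3})$. A superscript $0$ will denote values at the centre. By (3), we have the better bounds
$$U_L^0=O(s_t^{-2/3}),\qquad U^0_{\lambda L}=O(s_t^{-4/3}).$$
Also $\Lambda_0=O(s_t^{-1/3})$.

To remove the oscillating terms linear in $(\eta,\xi)$, set
$$\lambda_1=\lambda-\lambda_0,\qquad\Lambda_1=\Lambda-\Lambda_0-i\varepsilon(U^0_{\lambda\eta}\eta-U^0_{\lambda\xi}\xi).$$
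Let $n$ be the supremum, up to the current time, of the norm $s_t^{1/3}|\lambda_1|+s_t^{4/3}|\Lambda_1|$. Initially $n=O(\varepsilon+r^2)$ by Lemma 3. We argue as long as $n\le s$ and the orbit stays in the half polydiscs.

Integrating the last two equations of (2) gives the asserted bound on $(\eta,\xi)$. The distance from the orbit to the centre is then $O(d)$, where
$$d=r+(n+\varepsilon)s^{-1/3}\le Cs^{2/3}.$$
Taylor's formula gives
$$\begin{aligned}\lambda_1'&=-3\Lambda_1+O(\varepsilon s_t^{-2/3}+\varepsilon d\,s_t^{-2}),\\ \Lambda_1'&=-V''(\lambda_0)\lambda_1+O(\varepsilon s_t^{-5/3}+\varepsilon d\,s_t^{-3}+d^2s_t^{-8/3}).\end{aligned}$$

Near $\pm iA$, the homogeneous system has two solutions with constant nonzero Wronskian. Their first components are
$$\lambda_0'=O(s_t^{-1/3}),\qquad\lambda_0'\int_{\pm iA}^t\lambda_0'^{-2}=O(s_t^{4/3}).$$
So its propagator from $t$ to a later $t'$ has weighted norm at most $C(1+(s_{t'}/s_t)^{5/3})\le C$. Away from $\pm iA$ this bound follows from compactness.

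Variation of constants yields
$$n\le C(\varepsilon+d^2s^{-1/3})\le C(\varpi s+n^2/s).$$
For small $c_1$, continuity gives $n\le2C\varpi s$, and the provisional assumptions never fail. Holomorphy follows from analytic dependence on initial data. The stable case is the same in backward time. ∎

Let $\mathcal T=\{|\operatorname{Re}u|<c(A-|\operatorname{Im}u|)\}$, with $c$ so small that $|\Lambda_0'|=|V'(\lambda_0)|\asymp s^{-4/3}$ on $\mathcal T$. Let $g_0=\lambda_0\circ\Lambda_0^{-1}$, defined locally.

**Lemma 8.** For $u\in\mathcal T$ and $\varepsilon/s$ small, the image of $Z^s$ near $\gamma(u)$ is a graph $\lambda=g(\Lambda,\eta,\xi)$ over
$$|\Lambda-\Lambda_0(u)|<cs^{-1/3},\qquad|\eta|,|\xi|<cs^{2/3}.$$
It satisfies $g_\eta,g_\xi=O(1)$ and $g_\Lambda=g_0'(\Lambda)+O(s\varpi)$.

For some $c_2>0$, the function $D=V'(\lambda_0(u))\cdot(\lambda-g)\circ Z^u$ is holomorphic on $\{u\in\mathcal T,\ \varpi<c_2\}$. It is real at real points, and
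$$|D|\le Cs^{-2/3},\qquad\mathcal LD=BD,\qquad|B|\le C(\varepsilon s^{-2}+rs^{-5/3}).\tag{7}$$
On a fixed bidisc, $M(e^{-i\omega T}a,e^{i\omega T}b)$ equals $\mu D(0,a,b)$ times a unit.

*Proof.* Near a given point of $\mathcal T$, measure $u$ in units of $s$, measure $\Lambda$ in units of $s^{-1/3}$, and measure $\lambda,\eta,\xi,a,b$ in units of $s^{2/3}$. Lemma 7 then says that $Z^s=(\gamma(u),a,b)+O(\varpi)$ on a fixed polydisc. Cauchy's estimates and the inverse function theorem give $g$ and its bounds. The local graphs agree on overlaps by uniqueness.

The derivative of $\lambda-g$ along (2) vanishes on the graph. It therefore equals $\lambda-g$ times the average, over a segment in the $\lambda$-direction, of
$$\varepsilon U_{L\lambda}+g_\Lambda U_{\lambda\lambda}-i\varepsilon g_\eta U_{\xi\lambda}+i\varepsilon g_\xi U_{\eta\lambda}=g_0'(\Lambda_0)V''(\lambda_0)+O(\varepsilon s^{-2}+rs^{-5/3}).$$
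The main term is $-\frac d{du}\log V'(\lambda_0)$. This proves (7).

Finally, $v\circ\Phi^{-1}\circ\varphi^T$ is bounded and holomorphic near $(\gamma(0),0,0)$, vanishes on the graph, and has gradient bounded below. So it equals $\lambda-g$ times a unit on a smaller fixed neighbourhood. ∎

The rotation by $\omega T$ only shifts the phase of $m_\rho$, and we suppress it from now on.

## 5. Amplitudes $\rho\le K\mu^{1/3}$

In this section, constants may depend on $K$.

**Proposition 9.** Fix $K\ge1$. For small $\mu$ there are at most $N$ complex numbers $I_j$, with $|I_j|\ge c\mu^{2/3}$, such that the following hold for $0<\rho\le K\mu^{1/3}$.

1. If $m_\rho\equiv0$, then $\rho^2$ is one of the $I_j$.
2. If $|\rho^2-I_j|\ge e^{-c/\varepsilon}$ for all $j$, then $m_\rho$ has at most two zeros, counted with multiplicity.

Moreover,
$$|\partial_b\hat a(v_1,0,0,0)|\le C\sigma\mu^{-1/3}.\tag{8}$$

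*Proof.* For a function $f(a,b)$, let $f_k$ be the sum of its monomials $a^mb^n$ with $m-n=k$. On a bidisc, $|f_k|\le\sup|f|$. By Schwarz's lemma, shrinking the radius by a factor $\vartheta<1$ gains a factor $\vartheta^{|k|}$.

Put $r=4K\mu^{1/3}$ and $A'=A-K'\varepsilon$. Choose the constant $K'$ so large that (7) holds for $u=it$, $|t|\le A'$ and $|a|,|b|\le2r$. Then $\int_{-A'}^{A'}\sup|B|\,dt\le C$.

On the $k$-th harmonic, $\mathcal L=-i(\partial_t-k\omega)$. Define
$$Q_k(t)=i\int_{\pm A'}^te^{k\omega(t-t')}B_k(t')\,dt',$$
with the upper sign for $k\ge0$ and the lower sign for $k<0$. The kernels have modulus at most 1. So $Q=\sum Q_k$ is bounded on the bidisc of radius $r$, and it solves $\mathcal LQ=B$.

Thus $\mu e^{-Q}D$ is $O(\mu^{2/3})$, and its $k$-th harmonic is proportional to $e^{k\omega t}$. Let $\Xi$ be its value at $t=0$. Then $\Xi$ is $M$ times a unit, and evaluation at $t=\pm A'$ gives
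$$|\Xi_k|\le C\mu^{2/3}(Ce^{-A/\varepsilon})^{|k|}.\tag{9}$$

Write $\Xi_1=a\chi(ab)$. By (9), $|\chi|\le C\sigma$ for $|I|\le r^2$. By Lemma 4,
$$|\chi(0)|\ge c\sigma-C\sigma^2/r\ge c\sigma/2.$$
Jensen's formula bounds the number of zeros $I_j$ of $\chi$ in $|I|\le r^2/2$ by a constant $N$. Schwarz's lemma gives $|I_j|\ge cr^2$. If $m_\rho\equiv0$, then $\chi(\rho^2)=0$. This proves 1.

Dividing by a Blaschke product and applying Harnack's inequality gives
$$|\chi(I)|\ge c\sigma\prod_j\frac{|I-I_j|}{r^2}\qquad(|I|\le r^2/4).$$
Under the hypothesis of 2, with $c$ small, it follows that $|\chi(\rho^2)|\ge\sigma e^{-A/(2\varepsilon)}$.

At $(a,b)=(\rho z,\rho/z)$ with $\frac12\le|z|\le2$, the harmonics with $|k|\ge2$ sum to
$$O(\rho^2e^{-2A/\varepsilon})=o(\rho|\chi(\rho^2)|).$$
After division by the largest of the three remaining coefficients, $\Xi$ is therefore $o(1)$-close to a nonzero Laurent polynomial with exponents in $\{-1,0,1\}$. Such a polynomial has at most two zeros. Compactness and Hurwitz's theorem give 2.

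Finally, (9) and $M(0)=O(\sigma^2)$ give $|\hat a\hat b|=|M(0,b)|\le C\sigma r$ when $a=0$ and $|b|=r$. There $|\hat b|\ge r/2$ by (6), so $|\hat a|\le C\sigma$. Cauchy's estimate gives (8). ∎

## 6. Amplitudes $\rho\ge K\mu^{1/3}$

**Proposition 10.** There are $K,\rho_0>0$ such that $m_\rho$ has at most two zeros, counted with multiplicity, whenever $K\mu^{1/3}\le\rho\le\rho_0$.

It suffices to prove the conclusion along a subsequence of any sequence of parameters with
$$\varrho:=\sqrt2\rho\to0,\qquad\delta:=\varepsilon\varrho^{-3/2}\to0.$$
All limits below are taken along such a sequence. Put $\ell=\delta\sqrt{24\pi\log(1/\delta)}$, so that $\delta/\ell\to0$.

We will fix a small angle $\beta$, then a large $R_1$, and then a large $R$. Constants may depend on $R_1$, except in estimates that display a power of $R_1$.

### Step 1. Rescaling near the planet

Set
$$\lambda=\pi-\varrho Y,\qquad L=1+\varrho p,\qquad p=\delta P,\qquad(\eta,\xi)=\varrho\sqrt\Gamma\,(-ie^{i\theta},ie^{-i\theta}).$$
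Then $P=\varrho^{1/2}\Lambda$. In the original time, the equations are
$$\dot Y=-H_p,\qquad\dot p=H_Y,\qquad\dot\theta=H_\Gamma,\qquad\dot\Gamma=-H_\theta,$$
where
$$H=\frac{h-h(L_3)}{\varrho^2}=\Gamma+k(p)+\delta^2\mathcal U,\qquad k(p)=-\tfrac32p^2+O(\varrho p^3).$$
By (1), $\mathcal U=-(x^2+y^2)^{-1/2}+O(\varrho)$, with
$$x=-2p-\sqrt{2\Gamma}\sin\theta+O(\varrho),\qquad y=Y-2\sqrt{2\Gamma}\cos\theta+O(\varrho).$$
All three $O(\varrho)$ terms are holomorphic, also at collisions. Our energy level is $H=\frac12+O(\mu)$. We use $\theta$ as time and study the return map $F$ from $\theta=-\pi$ to $\theta=\pi$.

### Step 2. The return map near a complex collision

Call the solutions for $\Gamma+k(p)$ on this level *Kepler orbits*, and label them by $(Y,p)$ at $\theta=-\pi$. For small $p$, the implicit function theorem gives a unique collision $x=y=0$ with $(Y,\theta)=(Y_c(p),\theta_c(p))$ near $(2,0)$.

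Put $z=Y-Y_c(p)$ and $t=\theta-\theta_c(p)$. Along a Kepler orbit,
$$(x,y)=(-t,z)+O\big((|t|+|z|)(|t|+|z|+|p|+\varrho)\big).\tag{10}$$

Fix $0<z_0\ll t_0\ll1$. For $|z|<z_0$ and $|\arg z|<\pi$, integrate along the contour made of:

* the diameter of the circle $|t|=t_0$ in the direction of $z$;
* the two arcs of that circle turning its ends by $-\arg z$ to $t=\pm t_0$;
* the segments from there to $\theta=\pm\pi$.

For $|z|>z_0/2$, use the real interval instead. On it, in the limit and for $p=0$, $x^2+y^2$ vanishes only when $2+z$ lies on the ellipse $2\cos\theta\pm i\sin\theta$. Choose $\beta<1/10$ so small that the sector
$$\mathcal S=\{0<|z|\le4R_1,\ |\arg z|\le\tfrac\pi2+3\beta\}$$
contains such $z$ only in $|z|<z_0/4$.

For $z\in\mathcal S$ and $p$ in a fixed small disc, we now have $|x^2+y^2|\asymp d^2$ on the contour, where $d=|t|+|z|$. The two choices of contour give the same results on their overlap, by analytic continuation from real $z$.

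Within distance $cd$ of the Kepler orbit, the derivatives of $\mathcal U$ of order $j$ are $O(d^{-j-1})$. Also $\int d^{-j}|d\theta|\le C|z|^{1-j}$ for $j\ge2$. The true equations are
$$\frac{d}{d\theta}(Y,p,\Gamma)=(-k'(p),0,0)+O(\delta^2d^{-2}).$$
For $|z|\ge\ell$, the true orbit therefore stays within $O(\delta^2/|z|)=o(|z|)$ of the Kepler orbit. The change in $p$ is
$$\delta^2\mathcal J(z,p)+O(\delta^4/|z|^3),\qquad\mathcal J=\int\mathcal U_Y\,d\theta,$$
where the integral is taken along the Kepler orbit.

We have $\mathcal J=O(1/|z|)$, so Cauchy's estimate gives $\mathcal J(z,p)=\mathcal J(z,0)+O(|p|/|z|)$. Define $W(z)=-\frac1{2\pi}\int\mathcal U\,d\theta$ along the Kepler orbit with $p=0$. Then $\mathcal J(z,0)=-2\pi W'(z)$. Hence, for $|z|\ge\ell$ and $\delta|P|$ small, the image $(\hat z,\hat P)=F(z,P)$ satisfies
$$\begin{aligned}\hat z&=z+6\pi\delta P+O(\delta^2|P|^2+\delta^2/|z|),\\ \hat P&=P-2\pi\delta W'(z)+O(\delta^2|P|/|z|+\delta^3/|z|^3).\end{aligned}\tag{11}$$

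Substitute $t=zt'$ on the diameter and use (10). Dominated convergence gives $z\mathcal J(z,0)\to\int_{\mathbb R}(1+t'^2)^{-3/2}dt'=2$. Thus
$$zW'(z)\to-\frac1\pi,\qquad W(z)\sim\frac1\pi\log\frac1{|z|}\qquad\text{as }(z,\varrho)\to0.\tag{12}$$

Away from $0$, $W$ converges to a function $W_\infty$. For real $Y=2+z>2$, the identity $(x^2+y^2)^{-1/2}=\frac1\pi\int_0^\pi(y+ix\cos\phi)^{-1}d\phi$ gives
$$W_\infty=\frac1{2\pi}\int_{-\pi}^\pi\frac{d\theta}{\sqrt{\sin^2\theta+(Y-2\cos\theta)^2}}=\frac1\pi\int_0^\pi\frac{d\phi}{\sqrt{Y^2-4+\cos^2\phi}}.$$
The last integrand has the form $(z+c')^{-1/2}(z+c'')^{-1/2}$ with $c',c''\in[0,4]$. Therefore, on $\mathcal S$,
$$\arg W_\infty\text{ lies between }0\text{ and }-\arg z,\qquad|W_\infty|\ge c/R_1.\tag{13}$$
By (12), $W/W_\infty\to1$ uniformly on $\mathcal S$.

Define
$$\mathcal K=\tfrac32P^2+W(z),\qquad P_*=i\sqrt{2W/3},\qquad\mathsf v=6\pi\delta P_*,\qquad\kappa=|\mathsf v|/|z|.$$
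For $|z|\ge\ell$ we have $c\delta\le|\mathsf v|\le C\ell$. In a slightly smaller sector, for $\kappa$ small and $|P-P_*|\le|P_*|/2$, formula (11) gives
$$\hat z-z=6\pi\delta P(1+O(\kappa)),\qquad\hat P=P(1+O(\kappa)),\qquad\mathcal K\circ F-\mathcal K=O(\kappa^2).\tag{14}$$
In the last estimate, the first-order terms cancel and we use $W''=O(|z|^{-2})$.

On polydiscs of radii $c|z|$ and $c|P_*|$, the map $F$ is relatively $O(\kappa)$-close to the identity. So $F^{-1}$ exists there and satisfies (14) with the opposite displacement.

### Step 3. Continuing the invariant curves

Apply Lemma 7 with $s\asymp(\varrho R_1)^{3/2}$ and $(a,b)=(\rho e^{i\tau},\rho e^{-i\tau})$. Then $\varpi=O(R_1^{-2})$. With (4), this gives
$$Y=\frac{3(A+iu)^{2/3}}{2^{1/3}\varrho}\big(1+O(R_1^{-2})\big),\qquad P=i\sqrt{\frac2{3Y}}\big(1+O(R_1^{-2})\big),\qquad\theta=\tau+\frac\pi2+O(\delta).$$
Solve $\theta=\pi$ for $\tau$, and then solve for $u$ in terms of $z$. The trace of $W^u(\mathcal P_E)$ on the section then contains an $F$-invariant graph $P=P^u(z)$ over
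$$R_1/2<|z|<3R_1,\qquad-\tfrac\pi2-2\beta<\arg z<2\beta.$$
On this graph, $\mathcal K=O(R_1^{-2})$. Likewise, $W^s(\mathcal P_E)$ gives a graph $P^s$ over the complex conjugate region.

Let $\mathsf C$ be the convex cone $-\frac\pi2-\beta<\arg z<\beta$. Put
$$S^u=(\mathsf C-iR\ell)\cap\{|z|<2R_1\},$$
and let $S^s$ be its complex conjugate. On these sets $|z|\ge R\ell/2$, so $\kappa\le C/R$.

**Claim.** The graphs $P^u$ and $P^s$ extend to invariant holomorphic graphs over $S^u$ and $S^s$. On them, $|\mathcal K|\le R_1^{-3/2}$ and $P=P_*(1+O(R_1^{-1/2}))$.

We extend $P^u$ upwards into $|z|\le R_1$, by induction on horizontal strips of height $c\delta$. By (13),
$$-\tfrac\pi2-\tfrac\beta2-o(1)\le\arg(-\mathsf v)\le-\tfrac\pi4+\tfrac\beta2+o(1).$$
So the disc with centre $z-\mathsf v(z)$ and radius $\beta|\mathsf v|/4$ lies in $z+\mathsf C$, and at least $|\mathsf v|/2$ below $z$. By induction, $P^u$ is already defined on it.

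Let $f$ be the first component of $F(\cdot,P^u(\cdot))$. By (14), for large $R_1$ and $R$, the map $f$ differs on this disc from translation by $\mathsf v(z)$ by less than $\beta|\mathsf v|/8$. Rouché's theorem gives a unique preimage of $z$ in the disc, depending holomorphically on $z$. The second component of $F$ at that preimage defines $P^u(z)$. By uniqueness, this agrees with the previous values.

Now follow the backward orbit until $|z|>R_1$. Each step lowers $\operatorname{Im}z$ by an amount $\asymp|\mathsf v|$. By (14), the total change in $\mathcal K$ is at most
$$C\sum\frac{|\mathsf v|^2}{|z|^2}\le C\ell\int_{\mathbb R}\frac{dy}{R^2\ell^2+y^2}\le\frac CR.$$
For large $R$, this gives the bound on $\mathcal K$. The bound on $P$ follows from (13), since (14) prevents a change of branch. This closes the induction. For $P^s$, use $F^{-1}$. The claim is proved.

### Step 4. The splitting near the collision

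Put $z=\ell\zeta$. On compact sets of $\zeta$, (12) and the claim give $6\pi\delta P^{u,s}/\ell\to i$. By (11), (12) and $\delta/\ell\to0$, the map $F$ acts on either graph, in the limit, by
$$\zeta\mapsto\zeta+i,\qquad\mathcal K\mapsto\mathcal K+\mathsf j(\zeta),\qquad\mathsf j(\zeta)=\frac i{\pi\zeta}-\frac1\pi\log\Big(1+\frac i\zeta\Big).$$

By Montel's theorem, along a subsequence the values of $\mathcal K$ on the two graphs converge to bounded holomorphic functions $\mathcal K^u$ and $\mathcal K^s$. These are defined on $\mathsf C-iR$ and on its conjugate. Both satisfy $\mathcal K(\zeta+i)-\mathcal K(\zeta)=\mathsf j(\zeta)$.

A bounded $i$-periodic holomorphic function on either cone extends to $\mathbb C$, so it is constant. Since $\mathsf j=O(\zeta^{-2})$, it follows that
$$\mathcal K^u=\text{const}+\sum_{n<0}\mathsf j(\zeta+in),\qquad\mathcal K^s=\text{const}-\sum_{n\ge0}\mathsf j(\zeta+in).$$
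The logarithms telescope. For some constant $c_*$, we obtain
$$\mathcal K^u-\mathcal K^s=c_*+i(\coth\pi\zeta-1)=c_*+\frac{2i}{e^{2\pi\zeta}-1}.\tag{15}$$
In particular, $\Delta=P^u-P^s$ is not identically zero.

### Step 5. Counting the real zeros

Suppose that a holomorphic function is multiplied under $f$ by a factor uniformly close to 1. Define its *index* on an arc from a point to its $f$-image as the increment of its argument, divided by $2\pi$ and rounded to the nearest integer.

Consider a quadrilateral bounded by a path, its $f$-image, and two such arcs. The contributions of the first two sides nearly cancel. By the argument principle, the difference of the two indices counts the zeros inside. If a contour meets a zero, we move it slightly. We apply this twice.

*From the collision to $z_1=3R_1/2$.* Fix a large $t_1$. Near the segment $[t_1\ell,z_1]$ we have $\kappa\le C/t_1$, and Cauchy's estimate gives $f'=1+O(\kappa)$.

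By (14), the function
$$P\mapsto\big(\hat P-P^s(\hat z)\big)-\big(P-P^s(z)\big)$$
is $O(\kappa|P_*|)$ on $|P-P_*|\le|P_*|/2$. It vanishes at $P=P^s(z)$. Schwarz's lemma therefore gives $\Delta\circ f=(1+O(\kappa))\Delta$.

Let $\operatorname{ind}(z)$ be the index of $\Delta$ on the segment $[z,f(z)]$. For real $z$ this segment points almost vertically upwards. The argument principle gives $\operatorname{ind}(z_1)\ge\operatorname{ind}(t_1\ell)$.

The function (15) is the limit of $\frac32(P^u+P^s)\Delta$, and the argument of $P^u+P^s$ is asymptotically constant. For large $t_1$, the winding number of (15) on $[t_1,t_1+i]$ is $0$ if $c_*\ne0$ and $-1$ if $c_*=0$. In both cases,
$$\operatorname{ind}(z_1)\ge-1.\tag{16}$$

*From $z_1$ to the real axis.* Put $\mathsf D(u)=D(u,i\rho,-i\rho)$ and $\mathsf h=2\pi/\omega(0,\rho^2)$. For $u\in\mathcal T$ with $s\ge c(\varrho R_1)^{3/2}$, equation (7) gives
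$$\mathsf D(u+\mathsf h)=(1+o(1))\mathsf D(u).$$

Near $z_1$, parametrize the unstable graph by flowing $Z^u(u,i\rho,-i\rho)$ to the section. This takes slow time $O(\varepsilon\delta)$. In this parameter, $f$ is $u\mapsto u+\mathsf h$. The segment $[z_1,f(z_1)]$ becomes an almost horizontal arc in the upper half of $\mathcal T$.

On the section, $(\lambda-g)/\varrho$ vanishes at $P=P^s(z)$. Its $P$-derivative is $-\varrho^{-3/2}g_\Lambda+O(\delta)$. By Lemma 8 and (4), this derivative is relatively close to a nonzero constant between the two graphs. So, up to a constant factor, $\mathsf D/\Delta$ is a unit on a fixed neighbourhood of $z_1$. Hence $\mathsf D\not\equiv0$, and $\mathsf D$ has index $\operatorname{ind}(z_1)$ on that arc.

By Lemma 8, the real zeros of $\mathsf D$ modulo $\mathsf h$ correspond to the zeros of $m_\rho$, with multiplicity. Let $n$ be their number. Since $\mathsf D$ is real on the real axis, its index on a horizontal segment just above the axis is $-n/2$.

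The argument principle and (16) give $-n/2\ge\operatorname{ind}(z_1)\ge-1$. Thus $n\le2$, and Proposition 10 is proved. ∎

### Proof of Theorem 1 for $\rho\ge K_0\sigma$

Take $K$ from Proposition 10 and use it in Proposition 9. Recall that $E=\rho^2(1+O(\mu))$.

If $m_\rho$ has at most two zeros with multiplicity, then by Lemma 5 it has exactly two, and both are simple. This proves (a).

If only $m_\rho\not\equiv0$ is known, Lemmas 5 and 6 still give $E\notin X_\mu$. This proves (b) for $\rho\ge K_0\sigma$.

## 7. Exponentially small energies

Let $|I_E|\le4K_0^2\sigma^2$ and $|a|,|b|\le\sigma\varepsilon^{-3}$. Write $O_*(\sigma^2)$ for holomorphic errors bounded by $\sigma^2\varepsilon^{-C}$. On the sections, $J=O_*(\sigma^2)$.

Taylor's formula, (6), (8) and reversibility give
$$\mathsf T_+(a)=a_*+\mathsf ma+O_*(\sigma^2),\qquad\mathsf T_-(a)=\overline{\mathsf T_+^{-1}(\bar a)}.\tag{17}$$
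Here $a_*$ is the value of $\mathsf T_+(0)$ at $E=0$. The coefficients are continuous functions of $\mu$, and
$$|a_*|\asymp\sigma,\qquad|\mathsf m|=1+O(\varepsilon),\qquad\arg\mathsf m=2T/\varepsilon+O(1)$$
for a continuous choice of argument.

Where $|a|^2-I_E\ge c\sigma^2$, formula (5) becomes
$$\psi=\psi_0-\varkappa\log\frac{|a|^2-I_E}{|a_*|^2}+O_*(\sigma^2),\tag{18}$$
where the continuous functions $\varkappa(\mu)$ and $\psi_0(\mu)$ satisfy
$$\varkappa=\frac1{\nu_0\varepsilon}+O(1),\qquad\psi_0=\varkappa\Big(\log\frac\mu{\sigma^2}+O(1)\Big)=\frac{2A}{\nu_0\varepsilon^2}+\frac{2\log\varepsilon}{3\nu_0\varepsilon}+O(1/\varepsilon).\tag{19}$$

Now let $E>0$. The confinement and area arguments below follow the strategy of [8, 11].

**Confinement.** In the coordinates $a=\sigma\varepsilon^{-2}e^{\varepsilon y+i\theta}$, formulas (17) and (18) show that $\mathsf L\mathsf T_-\mathsf L\mathsf T_+$ is
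$$(\theta,y)\mapsto(\theta+\text{const}-4y/\nu_0,\ y)+O(\varepsilon)$$
on a fixed complex annulus. This map preserves the action of closed curves, hence the area that they enclose in $\Sigma^u_+$. It therefore has the intersection property.

Moser's twist theorem [16] gives an essential invariant circle for any analytic map with this property that is close enough to the displayed twist. The required closeness is independent of the additive constant. This circle, and its image in $\Sigma^u_-$, confine the iterates considered next.

**First return.** Let $\mathbb D^{u,s}_\pm$ be the closed discs bounded by $C^{u,s}_\pm$. All four have area $|\oint_{\mathcal P_E}p\,dq|$.

Iterate $\mathbb D^u_+$ until its image first meets one of the discs $\mathbb D^s$. This must happen. Otherwise the iterates would never meet a disc $\mathbb D^u$ again, and by injectivity they would be pairwise disjoint sets of equal area in a region of finite area.

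That first image is a disc with analytic boundary in $W^u$, and it has the same area as $\mathbb D^s$. There are three possibilities:

* *crossing*: its boundary has points on both sides of $C^s$;
* *connection*: it equals $\mathbb D^s$;
* *touching*: it meets $\mathbb D^s$, but their interiors are disjoint.

The same alternatives hold for the $-$ branch.

**If $E\in X_\mu$, both branches are connections.** Crossing is excluded by Lemma 6. Suppose that the $+$ branch is touching. An arc ending at a contact point is mapped by $\mathsf L$ to a curve in $W^u$ that spirals infinitely often onto one of the circles $C^u$ from outside.

Suppose the branch of that circle is also touching. At a point of $C^u$ that leads to a contact, a short outward radial segment is carried inside $\mathbb D^s$. At a point that does not, such a segment is carried outside $\mathbb D^s$. The spiral meets both segments arbitrarily near $C^u$, which contradicts Lemma 6.

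So that circle belongs to a connection, and it must be $C^u_-$. This means that $W^u_+$ touches $W^s_+$. The connection $W^u_-$ cannot equal $W^s_+$, since it is disjoint from $W^u_+$. Hence $W^u_-=W^s_-$. By reversibility, the $+$ branch is then a connection too, a contradiction. The same argument applies with the signs exchanged.

**End of the proof of (b).** Let $C\varepsilon\sigma\le\rho\le2K_0\sigma$, with $C$ large. We show that the $+$ branch is not a connection.

By (17), $\mathsf T_+\mathbb D^u_+\ne\mathbb D^s_+$. So we may assume that these discs are disjoint, and then $\rho\le0.6|a_*|$. The segment
$$\{ta_*:|t-1|\le\rho/(2|a_*|)\}$$
lies in $\mathsf T_+\mathbb D^u_+$. By (18), its image under $\mathsf L$ turns through an angle of at least $c\rho/(\varepsilon\sigma)>2\pi$. That image therefore contains points $t\bar a_*$ and $-t'\bar a_*$, with $t,t'$ in the same range.

By (17), $\mathsf T_-$ sends the first point into $\mathbb D^s_-$ and the second outside it. So the branch is not a connection, and $E\notin X_\mu$.

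**Proof of (c).** The set $X_\mu$ is closed, because transverse intersections persist. Take $E_*\in X_\mu$ with $\rho<2K_0\sigma$. At $E_*$ both branches are connections. For nearby $E$, the first returns occur after the same numbers of loops.

For these $E$, membership in $X_\mu$ is equivalent to both branches being connections. This is the vanishing of a family of analytic functions of $E$. Hence $E_*$ is either isolated in $X_\mu$ or interior to it.

The accumulation points of $X_\mu$ in the interval $0<\rho<2K_0\sigma$ thus form an open and closed set. By (b), this set is not the whole interval, so it is empty. Theorem 1 is proved. ∎

## 8. Proof of Theorem 2

We use an anti-integrable argument in the sense of [5]. Let $|I_E|\le|a_*|^2/2$ and $\mathcal X=[0.9,1.1]$. Measure radii by $x=|a|/|a_*|$. By (18), $|\psi'(x)|\asymp1/\varepsilon$ on $\mathcal X$.

For $x,x'\in\mathcal X$, the triangle with sides $1,x,x'$ is uniformly nondegenerate. By (17) and the implicit function theorem, there is a point $a(x,x')$ of radius $x$ whose image under $\mathsf T_+$ has radius $x'$. It satisfies
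$$\arg a=\arg(a_*/\mathsf m)-\alpha_0(x,x'),\qquad\arg\mathsf T_+a=\arg a_*+\alpha_1(x',x),$$
where $\alpha_0$ and $\alpha_1$ are uniformly $C^1$-bounded and continuous in $\mu$. Along the $-$ loop we use the $\mathcal R$-images of these orbit segments.

Number the passages near $L_3$ so that the odd ones follow a $+$ loop. Put
$$\vartheta_0=-2\arg(a_*/\mathsf m),\qquad\vartheta_1=2\arg a_*,$$
with arguments continuous in $\mu$. Read the indices of $\vartheta$ and $\alpha$ modulo 2. Segments with radii $x_j$ join into an orbit exactly when
$$\psi(x_j)+\vartheta_j+\alpha_j(x_j,x_{j-1})+\alpha_j(x_j,x_{j+1})=2\pi n_j,\qquad n_j\in\mathbb Z.\tag{20}$$

**(a)** Call $n_j$ admissible if $2\pi n_j-\vartheta_j\in\psi([0.95,1.05])$. There are at least $c/\varepsilon$ admissible values for each $j$.

For an admissible sequence, solving (20) for the argument of $\psi$ defines a contraction of $\mathcal X^{\mathbb Z}$ with constant $O(\varepsilon)$. Its fixed point gives an orbit, and the orbit determines the sequence $(n_j)$. Since (20) couples only neighbours, the fixed point depends continuously on $(n_j)$ in the product topology.

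The return map shifts the indices by two. This gives a full shift on at least $c/\varepsilon^2=c/\mu$ symbols.

**(b)** Take $E=0$ and put $\Omega_j=\psi_0+\vartheta_j$. Then $\Omega_0+\Omega_1=2\psi_0+2\arg\mathsf m$. By (19), for large $C$ this sum changes by at least $1/\varepsilon$ across $[\mu,\mu+C\mu^{3/2}]$.

Fix a large constant $C_1$. There are then at least $c/\varepsilon$ disjoint closed subintervals on each of which the larger of the oscillations of $\Omega_0$ and $\Omega_1$ equals $C_1$.

Fix one such subinterval, and suppose first that $\Omega_1$ has oscillation $C_1$ on it. The orbit $W^u_+(L_3)$ arrives at its first passage at the point $a_*$, so $x_1=1$.

For $k\ge2$, choose $n_2,\dots,n_k$ admissible at one point of the subinterval. Impose $x_{k+1}=x_{k-1}$, and solve (20) for $2\le j\le k$. The functions $\psi+\vartheta_j$ vary by $O(1)$ as the mass ratio runs over the subinterval. So the contraction works throughout it, and the solution is continuous in the mass ratio.

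It remains to match the first passage. The condition is
$$\psi(1)+\vartheta_1+\alpha_1(1,x_2)\in2\pi\mathbb Z.$$
For $k=1$ we impose $\mathsf La_*=\bar a_*$, which is the same condition without the last term. The left side is continuous and equals $\Omega_1+O(1)$, uniformly in $k$ and $C_1$. For large $C_1$, the intermediate value theorem gives a solution.

For this mass ratio, $W^u_+(L_3)$ leaves its $k$-th passage at the $\mathcal R$-image of the point where it entered. The orbit is therefore symmetric, and so it is homoclinic with exactly $2k$ rounds. Different choices of $(n_2,\dots,n_k)$ give different mass ratios, because $W^u_+(L_3)$ determines these integers.

If instead $\Omega_0$ has oscillation $C_1$, use $W^u_-(L_3)$. By (17), it arrives with radius $1+O(\varepsilon)$ and argument $\vartheta_0/2+\pi+o(1)$. The same proof applies with the parities exchanged.

Each subinterval thus contains at least $(c/\varepsilon)^{k-1}$ of the required mass ratios, and there are at least $c/\varepsilon$ subintervals. ∎

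## References

1. I. Baldomá, M. Giralt, M. Guardia, *Breakdown of homoclinic orbits to $L_3$ in the RPC3BP (I). Complex singularities and the inner equation*, Adv. Math. 408 (2022), 108562.
2. I. Baldomá, M. Giralt, M. Guardia, *Breakdown of homoclinic orbits to $L_3$ in the RPC3BP (II). An asymptotic formula*, Adv. Math. 430 (2023), 109218; arXiv:2107.09941.
3. I. Baldomá, M. Giralt, M. Guardia, *Coorbital homoclinic and chaotic dynamics in the Restricted 3-Body Problem*, arXiv:2312.13819.
4. I. Baldomá, M. J. Capiński, M. Giralt, M. Guardia, *Breakdown of homoclinic orbits to $L_3$: Nonvanishing of the Stokes constant*, arXiv:2312.13138.
5. S. Aubry, G. Abramovici, *Chaotic trajectories in the standard map. The concept of anti-integrability*, Physica D 43 (1990), 199–219.
6. I. Baldomá, E. Fontich, M. Guardia, T. M. Seara, *Exponentially small splitting of separatrices beyond Melnikov analysis: rigorous results*, J. Differential Equations 253 (2012), 3304–3439.
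7. E. Barrabés, J. M. Mondelo, M. Ollé, *Dynamical aspects of multi-round horseshoe-shaped homoclinic orbits in the RTBP*, Celestial Mech. Dynam. Astronom. 105 (2009), 197–210.
8. P. Bernard, C. Grotta Ragazzo, P. A. S. Salomão, *Homoclinic orbits near saddle-center fixed points of Hamiltonian systems with two degrees of freedom*, Astérisque 286 (2003), 151–165.
9. S. V. Bolotin, R. S. MacKay, *Periodic and chaotic trajectories of the second species for the $n$-centre problem*, Celestial Mech. Dynam. Astronom. 77 (2000), 49–75.
10. C. Conley, *Twist mappings, linking, analyticity, and periodic solutions which pass close to an unstable periodic solution*, in Topological Dynamics, Benjamin, 1968.
11. T. Jézéquel, P. Bernard, E. Lombardi, *Homoclinic orbits with many loops near a $0^2i\omega$ resonant fixed point of Hamiltonian systems*, Discrete Contin. Dyn. Syst. 36 (2016), 3153–3225.
12. V. F. Lazutkin, *Splitting of separatrices for the Chirikov standard map*, J. Math. Sci. 128 (2005), 2687–2705.
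13. L. Liu, P. A. S. Salomão, *The dynamics through the first two Lagrange necks in the small-mass restricted three-body problem*, arXiv:2611.09034.
14. A. Mielke, P. Holmes, O. O'Reilly, *Cascades of homoclinic orbits to, and chaos near, a Hamiltonian saddle-center*, J. Dynam. Differential Equations 4 (1992), 95–126.
15. J. Moser, *On the generalization of a theorem of A. Liapounoff*, Comm. Pure Appl. Math. 11 (1958), 257–271.
16. J. Moser, *On invariant curves of area-preserving mappings of an annulus*, Nachr. Akad. Wiss. Göttingen Math.-Phys. Kl. II (1962), 1–20.
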